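\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cR}{{\cal R}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\sh}{{\mathsf h}}
\newcommand{\sH}{{\mathsf H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\newcommand{\bra}{\langle\tr|}
\newcommand{\ket}{|{\mathbf 1}\rangle}
\newcommand{\prf}{\noindent\underline{Proof:}\ }
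\newcommand{\finprf}{\null\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\begin{center}
{\LARGE\sffamily Exact surface free energy of $gl(m|n)$ open spin chains\\[1.2ex]
at all temperatures}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the surface free energy of the open $gl(m|n)$ spin chains in the fundamental
representation, for every rank, temperature and set of chemical potentials, and with
arbitrary diagonal boundary matrices at both ends. The bulk free energy is given by a
nonlinear integral equation with a single unknown function, whatever the rank. The two
free ends contribute the ratio of the odd and even Fredholm determinants of the linearized
equation, and each boundary field contributes one more determinant. At zero chemical
potential the formula also covers non-commuting boundaries.

The proof needs no string hypothesis, no assumption on Bethe roots and no assumption on an
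exchange of limits. It rests on a residue formula for the partition function of a finite
cylinder.
\end{abstract}

\begin{center}
MSC: 82B23, 81R50, 17B37
\end{center}

\section{Introduction}

Integrable open spin chains are built from an $R$-matrix and two solutions of the
reflection equation \cite{Skl}. For the chains based on $gl(m|n)$, the nested Bethe ansatz
with diagonal boundary matrices was carried out by Belliard and Ragoucy \cite{BR}, under a
restriction on one of the two matrices. One then wants to know what the boundaries do to
the physics of a long chain. At equilibrium, the answer is the constant $g$ in the
asymptotics of the partition function,
\[
Z_L\simeq g\,\lambda^L\qquad (L\to\infty).
\]
The quantity $-\beta^{-1}\log g$ is the surface free energy. Its derivatives give the
boundary entropy, magnetization and susceptibility, and $g$ is the lattice version of the
$g$-function of boundary field theory.

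Two methods have been used to compute $g$. The first is the thermodynamic Bethe ansatz.
For diagonal scattering it leads to a ratio of Fredholm determinants \cite{Woy,DFRT,Poz}.
For non-diagonal scattering it involves infinitely many strings, and the expression
obtained in this way diverges \cite{VKS}.

The second is the quantum transfer matrix. G\"ohmann, Bortz and Frahm \cite{GBF} expressed
$g$ through its dominant eigenvector. For the $XXZ$ chain, this expression was evaluated by
Kozlowski and Pozsgay \cite{KP} and by Pozsgay and R\'akos \cite{PR}. He and Jiang
\cite{HJ} treated the sine-Gordon model in the same spirit, and proposed the surface free
energy of the $gl(m|n)$ chains as the next problem. In higher rank, overlaps of Bethe
vectors with integrable boundary states are known to be ratios of Gaudin determinants
\cite{Gom}. To our knowledge, no exact formula for $g$ has been obtained for these chains.

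We solve this problem here for the fundamental representation. The result is
\begin{equation}\label{eq:intro}
Z_L(h_+,h_-)=\frac{\det(1-\cK_-)}{\det(1-\cK_+)}\;
r_{\Pi^+}(h_+)\,r_{\Pi^-}(h_-)\;\Lambda(0)^L\,\big(1+O(e^{-cL})\big)
\end{equation}
at every temperature (see theorem \ref{theo:main}). The function $\Lambda(y)$ solves
\textbf{one} integral equation $\Lambda=\cF[\Lambda]$ on a small circle around $y=0$. The
operators $\cK_+$ and $\cK_-$ are the even and odd parts of the derivative of $\cF$. Each
boundary field $h_\pm$ contributes an explicit Fredholm determinant $r$. No restriction is
placed on the ranks of the boundary matrices, and the formula has no divergence at zero
chemical potential.

Several earlier ideas enter the proof. For $gl(2)$ our integral equation is that of
Takahashi \cite{Tak}. Tsuboi \cite{Tsu} extended it to higher rank as a system of coupled
equations, and observed that its high temperature expansion has a form common to all
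ranks. Fusion relations at the inhomogeneities were used in higher rank by Cao, Yang, Shi
and Wang \cite{CYSW}. Bases generated by the transfer matrix are due to Maillet and Niccoli
\cite{MN}, and the companion form of the twist was exploited by Ryan and Volin \cite{RV}.
Commutative algebra was applied to six-vertex cylinder partition functions in \cite{BJJNZ}.
The central new step is theorem \ref{theo:residue}. It obtains the overlaps with the
boundary from a count of degrees, without Bethe vectors.

The paper is organized as follows. Section \ref{sec:not} defines the chains and the
integral operators in (\ref{eq:intro}). In section \ref{sec:col} we introduce the column
transfer matrices and derive a closed polynomial equation for them. Section
\ref{sec:overlap} computes the overlaps for free ends, and section \ref{sec:field} adds a
boundary field. In section \ref{sec:thermo} we pass to the Hamiltonian, to the
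superalgebras and to all temperatures, and we give examples. Two appendices contain a
clustering estimate and a determinant identity.

\section{Notations\label{sec:not}}

\subsection{The chains\label{sec:chains}}

Let $V=\CC^{m|n}$, with an orthonormal basis whose vectors have grades $[c]\in\{0,1\}$, and
let $P$ be the graded permutation of $V\otimes V$. The fugacities form a diagonal matrix
$z=\mathrm{diag}(z_c)$ with $z_c>0$. Let $\Pi^+$ and $\Pi^-$ be even orthogonal projectors of
$V$ that commute with $z$. They need not commute with each other. We study
\begin{equation}
H_L=\sum_{j=1}^{L-1}(P_{j,j+1}-1)+h_+\Pi^+_1+h_-\Pi^-_L,\qquad
Z_L(h_+,h_-)=\Tr\big(z^{\otimes L}e^{-\beta H_L}\big),
\end{equation}
for real $\beta$ and $h_\pm$. Here $\Tr$ is the ordinary trace, and we write $Z_L=Z_L(0,0)$.
The two signs of $\beta$ cover the two signs of the coupling. A boundary term $h\Pi$ comes
from the solution
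\begin{equation}\label{eq:K}
K(v)=1+\frac{2v}{\xi-v}\,\Pi,\qquad \xi=1/h,
\end{equation}
of the reflection equation. Up to normalization and a change of basis, these are the
diagonal solutions considered in \cite{BR}.

Given $\Pi$, diagonalize it together with $z$, and let $I$ label the basis vectors in its
image. We set
\begin{equation}
\pi_k=\sum_c(-1)^{(k-1)[c]}z_c^k,\qquad
\pi_k^\Pi=\sum_{c\in I}(-1)^{(k-1)[c]}z_c^k,
\end{equation}
\begin{equation}
{\mathsf e}(t)=\sum_{a\ge0}e_at^a=\frac{\prod_{[c]=0}(1+tz_c)}{\prod_{[c]=1}(1-tz_c)},\qquad
f_\Pi(t)=\sum_{k\ge1}\pi^\Pi_kt^k=\sum_{c\in I}\frac{z_ct}{1-(-1)^{[c]}z_ct}.
\end{equation}
The $e_a$ are polynomials in the $\pi_k$ that do not depend on $m$ and $n$.

\subsection{Integral operators\label{sec:operators}}

Let $\cC$ be the circle $|y|=\rho$, with $0<\rho<1/2$. The symbol $\oint$ denotes integration
over $\cC$ with the measure $dy/2\pi i$. A kernel holomorphic near $\cC\times\cC$ defines a
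trace class operator on $L^2(\cC)$, and $\det$ is then the Fredholm determinant.

Let $\fb$ be holomorphic near $\cC$. The physical choice is
\begin{equation}
\fb_\beta(y)=\exp\Big(-\frac{\beta}{y(y+1)}\Big).
\end{equation}
Let $\Lambda$ be holomorphic and without zeros on the disc $|y|\le\rho$, and put $w=\fb/\Lambda$.
For $|u|>\rho$ define
\begin{align}
q_0(u)&=1, & q_{j+1}(u)&=\oint_y\frac{w(y)\,q_j(y-1)}{u-y},\label{eq:q}\\
c_0(u,y)&=\frac1{u-y}, & c_{j+1}(u,y)&=\oint_x\frac{w(x)\,c_j(x-1,y)}{u-x}.
\end{align}
Let $\bar q_j$ be defined as $q_j$, with $\Lambda(-y)$ in place of $\Lambda(y)$. The integral
equation is
\begin{equation}\label{eq:NLIE}
\Lambda(x)=\cF[\Lambda](x):=\sum_{i,j\ge0}e_{1+i+j}\;q_i(x-1)\;\bar q_j(-x-1).
\end{equation}
At an even function $\Lambda$, differentiation of (\ref{eq:q}) gives
\[
\delta\cF(x)=\oint_y\big(\cK(x,y)\,\delta\Lambda(y)+\cK(-x,y)\,\delta\Lambda(-y)\big),
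\]
where
\begin{equation}\label{eq:kernel}
\cK(x,y)=-\frac{\fb(y)}{\Lambda(y)^2}\sum_{i,j,k\ge0}e_{2+i+j+k}\;c_i(x-1,y)\;q_j(y-1)\;q_k(-x-1).
\end{equation}
We set
\begin{equation}\label{eq:D}
\cK_\pm(x,y)=\cK(x,y)\pm\cK(-x,y),\qquad D_\pm=\det(1-\cK_\pm).
\end{equation}
The range of $\cK_+$ consists of even holomorphic functions, and that of $\cK_-$ of odd ones.
Thus $D_+$ and $D_-$ are the determinants of $1-\cF'$ on even and on odd functions.
Finally, for $\rho|h|<1$, we set
\begin{equation}\label{eq:r}
M_\pm(x,y)=\frac{w(x)}{x-y\pm1},\qquad
r_\Pi(h)=\det\Big(1+\frac{h}{1-hx}\,f_\Pi(M_+)\Big),
\end{equation}
where $x$ stands for the operator of multiplication by the variable.

For $n=0$, the sums in (\ref{eq:NLIE}) and (\ref{eq:kernel}) are finite. For $n>0$ they are
defined as follows. The series $\sum_j\zeta^jq_j$ and $\sum_j\zeta^jc_j$ are matrix elements
of the resolvent $(1-\zeta M_-)^{-1}$, so they are meromorphic in $\zeta$. Each of the two sums has the
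form $\sum_je_{a+j}\varphi_j$, where $\varphi(\zeta)=\sum_j\varphi_j\zeta^j$ is a product of such
series. It is defined to be the sum of the residues of
$\zeta^{a-1}{\mathsf e}(1/\zeta)\varphi(\zeta)$ at $\zeta=0$ and at the $z_c$ with $[c]=1$.
This agrees with the naive sum when $\varphi$ is a polynomial.

\begin{lemma}\label{lem:formal}
For $\fb=\fb_\beta$, equation (\ref{eq:NLIE}) has a unique solution $\Lambda=e_1+O(\beta)$ in
formal power series in $\beta$ with coefficients holomorphic on the disc. This solution is even.
Each coefficient of $\Lambda$, $D_\pm$ and $r_\Pi$ is a polynomial in $\pi_1^{-1}$ and in
finitely many $\pi_k$, $\pi_k^\Pi$, and this polynomial is the same for all $m$, $n$ and $\Pi$.
\end{lemma}
\prf In every integral above, and in the traces that expand the determinants, the integrand
is $\fb$ times a function holomorphic on the disc. So $\fb$ may be replaced by
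$\fb-1=O(\beta)$, and each integration produces a factor $\beta$. All sums are therefore
finite at each order. Moreover, the coefficient of $\beta^k$ in $\cF[\Lambda]$ involves only
lower coefficients of $\Lambda$. Evenness follows from uniqueness.
\finprf

The same argument gives uniqueness when $\fb-1$ has coefficients in a nilpotent ideal of a
finite dimensional commutative algebra.

\section{Column transfer matrices\label{sec:col}}

Until the end of section \ref{sec:field}, the space $V=\CC^d$ is not graded, $d\ge2$, and $z$ is
any $d\times d$ matrix. Its elementary and complete symmetric functions are $e_a$ and $\sh_s$.
We fix $v=(v_1,\dots,v_N)$. We call $v$ \emph{generic} if none of the numbers $2v_k$ and
$v_k\pm v_l$ ($k\ne l$) is an integer, and if $v$ avoids a proper algebraic set, independent of
$z$, that appears in the proof of theorem \ref{theo:residue}. We put
\begin{equation}
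\fb_v(\theta)=\prod_{k=1}^N\frac{(\theta+v_k)(\theta+1-v_k)}{(\theta-v_k)(\theta+1+v_k)}.
\end{equation}

\subsection{Definition and fusion}

Let $W$ be the irreducible polynomial $gl(d)$-module with Young diagram $\lambda$. Let
$\cE=\sum_{i,j}E_{ij}\otimes E_{ji}$ act on $V\otimes W$. It is diagonalizable with integer
eigenvalues. For a rectangle with $a$ rows and $s$ columns, the eigenvalues lie in $\{s,-a\}$.
The operator $L(u)=1+\cE/(u-\theta)$ defines an evaluation module of the Yangian. The column
(or quantum) transfer matrix acts on $\cH=\End(V)^{\otimes N}$ by
\begin{equation}\label{eq:col}
\bt_\lambda(\theta)\,(X_1\otimes\dots\otimes X_N)=
\tr_W\Big(z\prod_{k=1}^{N}L_k(v_k)\,X_k\,L_k(-v_k)^{-1}\Big),
\end{equation}
where the product is ordered from left to right.

This definition applies to any subquotient of a tensor product of such modules. It is
multiplicative under tensor products and additive in exact sequences, so it factors through
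the Grothendieck ring. That ring is commutative, and the Jacobi--Trudi formulas of
Cherednik and of Bazhanov and Reshetikhin hold in it \cite{Che,BaRe}. Hence all the $\bt_\lambda(\theta)$
commute, and
\begin{equation}\label{eq:JT}
\bt_\lambda(\theta)=\det\big[\bt_{(\lambda_i-i+j)}(\theta+j-1)\big]
=\det\big[\bt_{(1^{\lambda'_i-i+j})}(\theta-j+1)\big].
\end{equation}
For hooks, this reads
\begin{align}
\bt_{(1)}(\theta)\,\bt_{(1^a)}(\theta+1)-\bt_{(1^{a+1})}(\theta)&=\bt_{(2,1^{a-1})}(\theta+1),\label{eq:hook1}\\
\bt_{(1)}(\theta)\,\bt_{(s)}(\theta-1)-\bt_{(s+1)}(\theta)&=\bt_{(s,1)}(\theta-1).\label{eq:hook2}
\end{align}
We use the normalized operators
\begin{equation}
T^{(a)}(\theta)=\fb_v(\theta-1)\,\bt_{(1^a)}(\theta),\qquad
T_s(\theta)=\bt_{(s)}(\theta)/\fb_v(\theta),\qquad t(\theta)=T^{(1)}(\theta).
\end{equation}
They are obtained from (\ref{eq:col}) on replacing $L(u)$ by
\[
\cL_\theta(u)=\frac{u-\theta+\cE}{u-\theta+1}\quad\text{for }T^{(a)},\qquad
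\cL_\theta(u)=\frac{u-\theta+\cE}{u-\theta-1}\quad\text{for }T_s.
\]
Comparing the two eigenvalues, one finds
\begin{equation}\label{eq:unit}
\cL_\theta(-u)^{-1}=\cL_{\theta^*}(u),\qquad
\theta^*=1-a-\theta\ \text{ for }T^{(a)},\qquad \theta^*=s-1-\theta\ \text{ for }T_s .
\end{equation}
In particular, the factors of $t(\theta)$ are $R(v_k-\theta)X_kR(v_k+\theta)$, with
$R(u)=(u+P)/(u+1)$.

\begin{lemma}\label{lem:poles}
Let $v$ be generic. The operator $T^{(a)}(\theta)$ is rational, equals $e_a$ at infinity, and has
at most simple poles, at $\theta=v_k+1$ and $\theta=-v_k-a$. The same holds for $T_s(\theta)$, with
the value $\sh_s$ and the poles $v_k-1$ and $s-v_k$. The following operators are regular at
each point $\theta=v_k$:
\begin{align*}
&t(\theta)\,T^{(a)}(\theta+1)-\fb_v(\theta)\,T^{(a+1)}(\theta), &
&t(-\theta)\,T^{(a)}(-\theta-a)-\fb_v(\theta)\,T^{(a+1)}(-\theta-a),\\
&t(\theta)\,T_s(\theta-1)-\fb_v(\theta)\,T_{s+1}(\theta), &
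&t(-\theta)\,T_s(s-\theta)-\fb_v(\theta)\,T_{s+1}(s-\theta).
\end{align*}
\end{lemma}
\prf The first statements follow from (\ref{eq:unit}). Any $\bt_\lambda(\theta)$ has poles only
at the points $v_l$ and at integer translates of the $-v_l$. So the right-hand sides of
(\ref{eq:hook1}) and (\ref{eq:hook2}) are regular at $v_k$. The product
$\fb_v(\theta-1)\fb_v(\theta)$ is also regular there. Multiplying (\ref{eq:hook1}) by it, and
leaving (\ref{eq:hook2}) as it is, we get the two operators on the left.

In a suitable basis of $W$, the matrix $\cE$ is symmetric. Transposing (\ref{eq:col}) and using
(\ref{eq:unit}), we see that the map
$X_1\otimes\dots\otimes X_N\mapsto X_N^t\otimes\dots\otimes X_1^t$ exchanges $\theta$ with
$\theta^*$, replaces $z$ by $z^t$, and reverses the order of the $v_k$. This symmetry gives the two
operators on the right.
\finprf

\subsection{Boundary states}

Put $|K\rangle=K(v_1)\otimes\dots\otimes K(v_N)$, and write $\ket$ when $K=1$. Let $\bra$ be the
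product of the $N$ traces. Reading the same lattice by rows instead of columns gives
\begin{equation}\label{eq:rows}
\bra\, t(\theta_1)\cdots t(\theta_L)\,|K\rangle=\Tr\big(z^{\otimes L}\,\tau(v_1)\cdots\tau(v_N)\big),
\end{equation}
where $\tau$ is Sklyanin's transfer matrix
\[
\tau(u)=\tr_0\,R_{01}(u-\theta_1)\cdots R_{0L}(u-\theta_L)\,K_0(u)\,
R_{0L}(u+\theta_L)\cdots R_{01}(u+\theta_1).
\]
Both $R(u)R(u')$ and $\tr_0\big(R_{01}(u)X_0R_{01}(u')\big)$ are symmetric in $u$ and $u'$. Therefore
\begin{equation}\label{eq:refl}
t(\theta)\ket=t(-\theta)\ket,\qquad \bra\,t(\theta)=\bra\,t(-\theta).
\end{equation}

\subsection{A closed equation}

Write $\End(V)=V\otimes V^*$ in each factor of $\cH$. Since $R(0)=P$, the trace in $t(v_k)$
can be taken, and we get
\begin{equation}\label{eq:BzA}
t(v_k)=B_k\,z_{(k)}\,A_k .
\end{equation}
Here $z_{(k)}$ is left multiplication by $z$ in the $k$th factor. The operators $A_k$ and $B_k$ are
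products of matrices $R(v_l-v_k)$ and of partial transposes of matrices $R(v_l+v_k)$. They do
not depend on $z$, they commute with the action of $GL(d)$ by conjugation, and they are
invertible for generic $v$. By the symmetry used in lemma \ref{lem:poles}, $t(-v_k)$ has the
same form with right multiplication by $z$. For invertible $z$ we can thus set
\[
\eta_k=t(v_k)^{-1},\qquad \bar\eta_k=t(-v_k)^{-1}.
\]
Let $b_k$ be the residue of $\fb_v$ at $v_k$. Define polynomials in the $\eta_k$ by
\begin{equation}\label{eq:qfinite}
q_0=1,\qquad q_{j+1}(u)=\sum_{k=1}^N\frac{b_k\,\eta_k\,q_j(v_k-1)}{u-v_k},
\end{equation}
and define $\bar q_j$ in the same way from the $\bar\eta_k$. If the $v_k$ lie inside $\cC$, this is
(\ref{eq:q}) for $\fb=\fb_v$, with $\eta_k=1/\Lambda(v_k)$ and $\bar\eta_k=1/\Lambda(-v_k)$. We denote
the right-hand side of (\ref{eq:NLIE}), seen as a polynomial in $(\eta,\bar\eta)$, by $\cF(x)$.

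\begin{theorem}\label{theo:closed}
For generic $v$ and invertible $z$, one has $t(\theta)=\cF(\theta)$.
\end{theorem}
\prf We show by descending induction on $a$ that
\[
T^{(a)}(\theta)=\sum_{i,j\ge0}e_{a+i+j}\,q_i(\theta-1)\,\bar q_j(-\theta-a).
\]
Both sides vanish for $a=d+1$. For $a\le d$, they have the same value at infinity and at most
simple poles, at the same points. By lemma \ref{lem:poles}, the residue of $T^{(a)}(\theta+1)$ at
$v_k$ is $b_k\eta_kT^{(a+1)}(v_k)$. The residue of $T^{(a)}(-\theta-a)$ at $v_k$ is
$b_k\bar\eta_kT^{(a+1)}(-v_k-a)$. By (\ref{eq:qfinite}) and the induction hypothesis, the
right-hand side has the same residues. The case $a=1$ is the theorem.
\finprf

\section{Overlaps for free ends\label{sec:overlap}}

\subsection{The cylinder partition function as a residue}

We use the following properties of the global residue \cite{GH,CD}. Consider $M$ polynomials of
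degree $d$ in $M$ variables, whose leading forms have no common zero other than the origin.
\begin{itemize}
\item The quotient algebra has dimension $d^M$, and the pairing $\Res(FF')$ on it is non-degenerate.
\item The kernel of $\Res$ on the quotient is the image of the polynomials of degree less than
$M(d-1)$. On polynomials of degree $M(d-1)$, the residue depends only on the leading forms.
\item A simple zero contributes to $\Res(F)$ the value of $F$ divided by the Jacobian.
\end{itemize}
We also use the transformation law: if two systems $\Phi$ and $\Psi$ have finitely many zeros and
$\Phi=A\Psi$ for a polynomial matrix $A$, then $\Res_\Psi(F)=\Res_\Phi(F\det A)$.

By theorem \ref{theo:closed}, the operators $\eta_k$, $\bar\eta_k$ annihilate the $2N$ polynomials
\begin{equation}
\Phi_k=e_d^{-1}\big(\eta_k\cF(v_k)-1\big),\qquad
\bar\Phi_k=e_d^{-1}\big(\bar\eta_k\cF(-v_k)-1\big).
\end{equation}
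These have degree $d$, and their leading forms do not depend on $z$. The exchange of $\eta$ and
$\bar\eta$ exchanges $\Phi$ and $\bar\Phi$. Put
\[
\sigma=\tfrac12(\eta+\bar\eta),\qquad \nu=\tfrac12(\eta-\bar\eta),\qquad
\Phi^\pm=\tfrac12(\Phi\pm\bar\Phi).
\]
Since $\Phi^-$ is odd in $\nu$, we have $\Phi^-=A\nu$ with
$A=\int_0^1(\partial_\nu\Phi^-)(\sigma,s\nu)\,ds$. The polynomial $\Delta=\det A$ has degree at
most $N(d-1)$. Let $\Res$ be the residue for $(\Phi^+,\Phi^-)$. Let $\Res^+(F)$ be the residue of
$F(\sigma,0)$ for the $N$ polynomials $\Phi^+(\sigma,0)$.

\begin{theorem}\label{theo:residue}
Let $v$ be generic, and let $z$ have distinct non-zero eigenvalues. Then $\cH$ is a free module
of rank one over $\CC[\eta,\bar\eta]/(\Phi,\bar\Phi)$. There is a number $\cN(v)$, independent of
$z$, such that for every polynomial $F$
\begin{equation}\label{eq:residue}
\bra\,F(\eta,\bar\eta)\,\ket=\cN(v)\,\Res^+(\Delta\,F).
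\end{equation}
\end{theorem}
\prf Let $v$ tend to infinity along a ray on which all $v_k$ and $v_k\pm v_l$ ($k\neq l$) are non-zero.
Then $b_k\to1$, $q_j(v_k-1)\to(-\eta_k)^j$, and $\bar q_j(-v_k-1)\to0$ for $j\ge1$. So the leading
forms of $\Phi_k$ and $\bar\Phi_k$ tend to $\pm\eta_k^d$ and $\pm\bar\eta_k^d$. For generic $v$ they
therefore have no common zero other than the origin. The same is then true for $\Phi^+(\sigma,0)$.

The states $\bra$ and $\ket$ are invariant under conjugation. We may thus assume that $z^{-1}$ is a
companion matrix, that is, $\sum_iE_{i+1,i}$ plus a matrix supported on the last column. Grade
$\cH$ by giving $E_{ij}$ the degree $i-j+d-1$, and let $\Omega=E_{1d}^{\otimes N}$, which has degree $0$.
The operators $A_k$ and $B_k$ in (\ref{eq:BzA}) preserve this grading. Hence $\eta_k$ and $\bar\eta_k$
raise the degree by at most one, and their parts of degree one do not depend on $z$.

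Along the ray, $A_k$ and $B_k$ tend to $1$. The parts of degree one then become left and right
multiplication by $\sum_iE_{i+1,i}$ in the $k$th factor. In this limit, the monomials with all
exponents less than $d$ send $\Omega$ to the standard basis of $\cH$. So, for generic $v$,
\begin{equation}\label{eq:filt}
\text{every vector of degree at most $j$ is of the form $F\Omega$ with $\deg F\le j$.}
\end{equation}
The map $F\mapsto F\Omega$ from the quotient algebra to $\cH$ is onto. Both spaces have dimension
$d^{2N}$, so it is an isomorphism.

Now we count degrees. The functional $F\mapsto\bra F\Omega\rangle$ vanishes on the ideal
$(\Phi^+,\nu)$, because $\bra\,\nu_k=0$ by (\ref{eq:refl}). It also vanishes when $\deg F<N(d-1)$,
because $\bra$ is non-zero only in degree $N(d-1)$. Hence it equals $c_1\Res^+$ for some constant $c_1$.

Next, $\ket$ has degree $N(d-1)$. By (\ref{eq:filt}), $\ket=\varphi\,\Omega$ with
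$\deg\varphi\le N(d-1)$. By (\ref{eq:refl}), $\nu_k\varphi=0$ in the quotient algebra. So the
functional $F\mapsto\Res(\varphi F)$ vanishes on $(\Phi^+,\nu)$. It also vanishes when
$\deg F<N(d-1)$, since then $\deg\varphi F<2N(d-1)$. Hence it equals $c_2\Res^+$. The
transformation law gives $\Res^+(F)=\Res(\Delta F)$, and non-degeneracy gives $\varphi=c_2\Delta$ in
the quotient.

Together, these facts prove (\ref{eq:residue}) with $\cN=c_1c_2$. Taking $F=1$ we get
$d^N=\cN\,\Res^+(\Delta)$. The residue $\Res^+(\Delta)$ depends only on the leading forms, so $\cN$ does
not depend on $z$.
\finprf

By (\ref{eq:rows}) and theorem \ref{theo:closed}, this computes the partition function of a finite
cylinder with free ends, for any inhomogeneities.

\subsection{The dominant state}

Assume $e_1\ne0$. At $v=0$, the two lines attached to each $v_k$ produce a cyclic shift and its
inverse on a closed chain. Thus $\Tr_\cH t(0)^L=e_1^L$ for all $L\ge1$. So $e_1$ is a simple
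eigenvalue of $t(0)$, and all its other eigenvalues are zero. For small $v$, let $\cP$ be the rank one
spectral projector that continues this eigenvalue, and write
\[
t(\theta)\,\cP=\Lambda_v(\theta)\,\cP .
\]
Both $\cP$ and $\Lambda_v$ are holomorphic in $v$ and $z$. At $v=0$ we have $t(\theta)\ket=e_1\ket$.
Hence, for small $v$, the vector $\cP\ket$ is non-zero and $\Lambda_v$ has no zero on the disc
$|\theta|\le\rho$. By (\ref{eq:refl}), $\Lambda_v$ is even.

\begin{theorem}\label{theo:overlap}
For small $v$, the function $\Lambda_v$ solves (\ref{eq:NLIE}) with $\fb=\fb_v$, and
\begin{equation}
\bra\,\cP\,\ket=\frac{D_-}{D_+}\,\prod_{k=1}^N\alpha(v_k),\qquad \alpha(u)=\frac{2u+d}{2u+1}.
\end{equation}
\end{theorem}
\prf By continuity we may take $v$ and $z$ as in theorem \ref{theo:residue}. The first statement is
then theorem \ref{theo:closed}.

The operator $t(0)$ is a polynomial in $(\eta,\bar\eta)$, hence so is $\cP$. Since $\cH$ is free of
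rank one and $\cP$ has rank one, the point $\eta_k=\bar\eta_k=1/\Lambda_v(v_k)$ is a simple zero of
$(\Phi,\bar\Phi)$. Formula (\ref{eq:residue}) gives
\[
\bra\,\cP\,\ket=\cN(v)\,\frac{\det\partial_\nu\Phi^-}{\det\partial_\sigma\Phi^+}
\]
at this point. Put $X_l=1/\eta_l$ and $\bar X_l=1/\bar\eta_l$. Using $\cF(v_k)=X_k$, we find for the
two matrices
\[
\frac{\partial\Phi_k}{\partial\eta_l}\pm\frac{\partial\Phi_k}{\partial\bar\eta_l}
=\frac{\eta_k}{e_d}\Big(\delta_{kl}-\frac{\partial\cF(v_k)}{\partial X_l}
\mp\frac{\partial\cF(v_k)}{\partial\bar X_l}\Big)X_l^2 .
\]
On even functions, and on odd functions, $\cF'$ factors through the evaluation
$\delta\Lambda\mapsto(\delta\Lambda(v_l))_l$. By the identity $\det(1-AB)=\det(1-BA)$, the matrix
in parentheses has determinant $D_\pm$. Hence $\bra\cP\ket=\cN(v)D_-/D_+$.

To find $\cN(v)$, let $z\to E_{11}$. Then $e_a=0$ for $a\ge2$, so that $\Lambda_v=1$ and $D_\pm=1$.
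Therefore $\cN(v)=\lim_L\bra t(0)^L\ket$. By (\ref{eq:rows}), this is the limit of the product of the
eigenvalues of the $\tau(v_k)$ on the state with all spins in the first basis vector. Each site in
this state transforms a boundary matrix $\mathrm{diag}(1,y,\dots,y)$ by
\[
y\mapsto\frac{u^2y+1}{(u+1)^2},\qquad u=v_k .
\]
For small $u$ the iterates converge to $1/(2u+1)$. The trace of the limiting matrix is $\alpha(u)$.
\finprf

\section{Boundary fields\label{sec:field}}

A boundary field can be obtained from an extra site in a large rectangular representation. We
use this to compute its overlap with the dominant state.

\begin{theorem}\label{theo:field}
Let $z=\mathrm{diag}(z_1,\dots,z_d)$ with $z_1>\dots>z_d>0$. Let $\Pi$ project on the first $a$
basis vectors, with $1\le a<d$, and let $K$ be given by (\ref{eq:K}). Then, for large $|\xi|$ and as
power series in $v$,
\begin{equation}
\bra\,\cP\,|K\rangle=r_\Pi(1/\xi)\;\bra\,\cP\,\ket,
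\end{equation}
where $r_\Pi$ is computed with $w=\fb_v/\Lambda_v$.
\end{theorem}
\prf We may assume that $\xi$ is not real. Let $W$ have the diagram $(s^a)$ and the character $\chi_s$.
By (\ref{eq:JT}),
\begin{equation}\label{eq:Qs}
Q_s:=\frac{\bt_{(s^a)}(\theta)}{\prod_{j=0}^{a-1}\fb_v(\theta+j)}
=\det\big[T_{s-i+j}(\theta+j-1)\big]_{i,j=1}^a,\qquad \theta=s-\xi .
\end{equation}
We compute the limit of $Q_s/\chi_s(z)$ as $s\to\infty$ in two ways.

\smallskip
\emph{Action on the boundary state.} The operator $Q_s$ is built from
$(u-\theta+\cE)/(u-\theta-a)$. Using the two eigenvalues of $\cE$, we get
\[
Q_s\ket=\tr_W\,z\prod_{k=1}^N\Big(1+(\kappa_s(v_k)-1)\,\frac{\cE_k+a}{s+a}\Big),\qquad
\kappa_s(u)=\frac{\xi+u}{\xi-u}\cdot\frac{\theta+a+u}{\theta+a-u}.
\]
For matrices $g$ in a complex neighbourhood of $z$, Weyl's formula gives
$\chi_s(g)=(g_1\cdots g_a)^s(\gamma(g)+o(1))$ uniformly. Here $g_1,\dots,g_a$ are the eigenvalues close to
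$z_1,\dots,z_a$, and $\gamma$ is holomorphic and non-zero. The derivative of $\log(g_1\cdots g_a)$ along
$g=z\,e^{\varepsilon E_{ij}}$, at $\varepsilon=0$, is $\Pi_{ij}$. Differentiating $l$ times, we obtain
\[
s^{-l}\,\tr_W\big(z\,E_{i_1j_1}\cdots E_{i_lj_l}\big)/\chi_s(z)\ \longrightarrow\
\Pi_{i_1j_1}\cdots\Pi_{i_lj_l}.
\]
Hence $Q_s\ket/\chi_s(z)\to|K\rangle$, uniformly for small $v$. So the eigenvalue of $Q_s/\chi_s(z)$ on
$\cP$ tends to $\bra\cP|K\rangle/\bra\cP\ket$, and so do its Taylor coefficients in $v$.

\smallskip
\emph{The eigenvalue.} Denote the eigenvalue of $T_s$ on $\cP$ by the same letter. Lemma
\ref{lem:poles} gives, for $\theta$ away from $-1$ and $s$,
\[
T_s(\theta)=\sh_s+\oint_y\frac{w(y)\,T_{s+1}(y)}{\theta+1-y}+\oint_y\frac{w(y)\,T_{s+1}(s-y)}{s-\theta-y}.
\]
As in lemma \ref{lem:formal}, each integration raises the order in $v$. So these relations determine
the $T_s$ as power series in $v$. Put $p_0=1$ and
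$p_{j+1}(u)=\oint_yw(y)p_j(y+1)/(u-y)$. Comparing singular parts as in theorem \ref{theo:closed}, we
see that the solution is
\[
T_s(\theta)=\sum_{i,j\ge0}\sh_{s+i+j}\,p_i(\theta+1)\,p_j(s-\theta).
\]
Write $p(u,\zeta)=\sum_j\zeta^jp_j(u)$ and $\sh_s=\sum_c\gamma_cz_c^s$, where all $\gamma_c$ are
non-zero. The entries of (\ref{eq:Qs}) become
\[
\sum_{c=1}^d\gamma_c\,z_c^{s-i+j}\;p(\xi+1-i,z_c)\;p(s-\xi+j,z_c).
\]
The last factor tends to $1$ coefficientwise. In the Cauchy--Binet expansion of the determinant, the
subset $\{1,\dots,a\}$ dominates. The character $\chi_s(z)$ is the same determinant with $p=1$. The
limit is therefore
\begin{equation}\label{eq:caso}
\det\big[z_c^{a-i}\,p(\xi+1-i,z_c)\big]_{i,c=1}^a\Big/\det\big[z_c^{a-i}\big]_{i,c=1}^a .
\end{equation}
By lemma \ref{lem:wilson}, this equals $r_\Pi(1/\xi)$.
\finprf

\section{Surface free energy\label{sec:thermo}}

We return to $V=\CC^{m|n}$ and to the setting of section \ref{sec:chains}, with $\Pi=\Pi^-$. For
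$|y|\le1/2$, let $Z_L^{(y)}$ be the partition function of a chain of $L+1$ sites with free ends, in which
the last bond is multiplied by $1/(1-y^2)$. In particular $Z_L^{(0)}=Z_{L+1}$.

\subsection{High temperature expansion}

\begin{lemma}\label{lem:HT}
Let $\Lambda$ be the formal solution of lemma \ref{lem:formal}. For each $N$ and all large enough $L$, the
following identities hold modulo $\beta^{N+1}$:
\begin{equation}\label{eq:HT}
Z_L=\frac{D_-}{D_+}\,\Lambda(0)^L,\qquad Z_L^{(y)}=\Lambda(y)\,Z_L,\qquad Z_L(0,h)=r_\Pi(h)\,Z_L .
\end{equation}
\end{lemma}
\prf First take $V$, $z$ and $\Pi$ as in theorem \ref{theo:field}. We work in the algebra
\[
\cR=\CC[v_1,\dots,v_N]/(v_1^2,\dots,v_N^2).
\]
The substitution $\beta=-2\sum_kv_k$ embeds $\CC[\beta]/(\beta^{N+1})$ in $\cR$. In $\cR$ we have
$\fb_v=\fb_\beta$ on $\cC$. By uniqueness, $\Lambda_v$ becomes $\Lambda$.

Set $\theta_1=\dots=\theta_L=0$ and suppose that $K_0(u)=1+2uB_0+O(u^2)$. Expanding
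$R(u)=P+u(1-P)+O(u^2)$, we find
\[
\tau(u)/\alpha(u)=1+2u\Big(\sum_{j=1}^{L-1}(P_{j,j+1}-1)+B_L\Big)+O(u^2).
\]
The matrix (\ref{eq:K}) gives $B_L=h\Pi_L$. An extra site with inhomogeneity $y$ acts as the boundary matrix
$R(u-y)R(u+y)$, which gives $B_L=(P_{L,L+1}-1)/(1-y^2)$. Now $\prod_k(1+2v_kH)=e^{-\beta H}$ in $\cR$, for
any operator $H$. By (\ref{eq:rows}), the three partition functions in (\ref{eq:HT}) are therefore
\[
\bra t(0)^L\ket,\qquad\bra t(0)^Lt(y)\ket,\qquad\bra t(0)^L|K\rangle,
\]
each divided by $\prod_k\alpha(v_k)$.

At $v=0$ the operator $t(0)(1-\cP)$ is nilpotent. So $t(0)^L(1-\cP)$ vanishes to order $N+1$ in $v$ when
$L\ge(N+1)d^{2N}$, and it is then zero in $\cR$. Theorems \ref{theo:overlap} and \ref{theo:field} give
(\ref{eq:HT}) for small $h$. The coefficients are holomorphic in $h$, so the identities hold for $\rho|h|<1$.

For general $m$, $n$, $z$ and $\Pi$, expand the exponential in each partition function. The trace of
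$z^{\otimes L}$ times a graded permutation and some projectors factorizes over the cycles of the
permutation. A cycle of length $k$ gives $\pi_k^\Pi$ if it carries a projector, and $\pi_k$ otherwise.
At order at most $N$, only $k\le N+1$ occurs. With lemma \ref{lem:formal}, this shows that (\ref{eq:HT}) is a
set of polynomial identities in $\pi_1^{-1}$ and a number of variables $\pi_k$, $\pi^\Pi_k$ that depends only
on $N$. These identities are the same for all $m$, $n$ and $\Pi$. If $a$ and $d-a$ are large enough, the
variables are algebraically independent in the case already treated. So the identities hold in general.
\finprf

\subsection{Analyticity in the temperature}

\begin{lemma}\label{lem:analytic}
Every $\beta_0\in\RR$ has a complex neighbourhood on which the sequences
\[
Z_L^{(y)}/Z_L,\qquad Z_L(0,h)/Z_L
\]
converge exponentially fast, uniformly in $\beta$, in $|y|\le1/2$ and in bounded $h$. The limit $\lambda$ of
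$Z_{L+1}/Z_L$ has no zero there, and $Z_L/\lambda^L$ converges uniformly and exponentially fast to a function $G$
without zeros. For real $\beta$ and $h_\pm$,
\begin{equation}\label{eq:factor}
Z_L(h_+,h_-)\,Z_L=Z_L(h_+,0)\,Z_L(0,h_-)\,\big(1+O(e^{-cL})\big).
\end{equation}
\end{lemma}
\prf We absorb $\log z$ in the Hamiltonian. Formula (\ref{eq:factor}) is then a case of lemma
\ref{lem:cluster}. Let $Z'_L$ stand for $Z_L^{(y)}$ or $Z_L(0,h)$, and put
\[
\cD_L=Z'_{L+1}Z_L-Z'_LZ_{L+1}.
\]
Add an uncoupled site at each end of the chain. Apply lemma \ref{lem:cluster}, with $A$ the boundary term of
$Z'_L$ and $B$ a new bond at the other end. We get $|\cD_L|\le Ce^{-cL}Z_L^2$, uniformly for real
$|\beta-\beta_0|\le1$. For $y=0$, this shows that $Z_{L+1}/Z_L$ converges exponentially fast at $\beta_0$ to
some $\lambda_0>0$. In particular $Z_L(\beta_0)/\lambda_0^L$ stays between two positive constants.

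One has $|\Tr e^{X+Y}|\le e^{\|Y\|}\Tr e^X$ for Hermitian $X$ and any $Y$. On the disc
$|\beta-\beta_0|\le\delta$, the entire function $\cD_L$ is therefore bounded by
$C\lambda_0^{2L}e^{C\delta L}$. On the real diameter, the bound is better by the factor $e^{-cL}$. Apply
the two-constants theorem in each half-disc. If $\delta$ is small, it gives a smaller disc, independent of
$L$, on which
\begin{equation}\label{eq:DL}
|\cD_L|\le C\lambda_0^{2L}e^{-cL/3}.
\end{equation}

Choose $\varepsilon>0$ with $(1-\varepsilon)^2>e^{-c/4}$, and then a large $L_0$. Shrink the disc so that
$Z_{L_0+1}/Z_{L_0}$ is within $\varepsilon\lambda_0/2$ of $\lambda_0$, and so that
$|Z_{L_0}|\ge Z_{L_0}(\beta_0)/2$. Suppose that $Z_{j+1}/Z_j$ is within $\varepsilon\lambda_0$ of $\lambda_0$ for
$L_0\le j\le L$. Then $|Z_LZ_{L+1}|\ge C^{-1}\lambda_0^{2L}(1-\varepsilon)^{2L}$, with $C$ independent of $L_0$. By
(\ref{eq:DL}),
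\[
\Big|\frac{Z'_{L+1}}{Z_{L+1}}-\frac{Z'_L}{Z_L}\Big|=\frac{|\cD_L|}{|Z_LZ_{L+1}|}\le Ce^{-cL/12}.
\]
For large $L_0$, the sum of these bounds over $L\ge L_0$ is less than $\varepsilon\lambda_0/2$. Taking $y=0$, we see
that the assumption propagates to all $L$. All the claims follow.
\finprf

\subsection{Final form of the partition function}

\begin{theorem}\label{theo:main}
Let $m+n\ge1$, and let $z$ and $\Pi^\pm$ be as in section \ref{sec:chains}. There is a unique function
$\Lambda(y;\beta)$, holomorphic near $\{0\}\times\RR$, that equals $e_1$ at $\beta=0$ and solves the
integral equation (\ref{eq:NLIE}) with $\fb=\fb_\beta$. It is even in $y$, and $\Lambda(0;\beta)>0$ for real $\beta$.
For all real $\beta$, $h_+$ and $h_-$, there is $c>0$ such that
\begin{equation}\label{eq:main}
Z_L(h_+,h_-)=\frac{D_-}{D_+}\;r_{\Pi^+}(h_+)\;r_{\Pi^-}(h_-)\;\Lambda(0;\beta)^L\,\big(1+O(e^{-cL})\big),
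\end{equation}
where $D_\pm$ and $r_\Pi$ are the determinants (\ref{eq:D}) and (\ref{eq:r}).

The radius $\rho$ is any number so small that $\Lambda$ is holomorphic and non-zero on the closed disc, and
$\rho|h_\pm|<1$. The expressions $\cF[\Lambda]$, $D_-/D_+$ and $r_\Pi$ are defined directly at all but countably
many real $\beta$. They extend to real analytic functions of $\beta$, and these extensions are used at the
remaining values.
\end{theorem}
\prf Define $\Lambda(y;\beta)=\lim_LZ_L^{(y)}/Z_L$ and $r(h)=\lim_LZ_L(0,h)/Z_L$. By lemma \ref{lem:analytic},
these functions and $G$ are holomorphic near the real $\beta$ axis. The function $\Lambda$ is even in $y$, and
$\Lambda(0;\beta)=\lambda>0$ for real $\beta$. By (\ref{eq:factor}) and the reflection of the chain,
$Z_L(h_+,h_-)$ has the form (\ref{eq:main}), with $G$ and these limits as prefactors. It remains to
identify them.

Uniform convergence implies convergence of Taylor coefficients. By lemma \ref{lem:HT}, the Taylor series of
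$\Lambda$, $G$ and $r$ at $\beta=0$ are thus the formal series $\Lambda$, $D_-/D_+$ and $r_\Pi$ of lemma
\ref{lem:formal}.

Fix a compact real interval containing $0$. Choose $\rho$, and a connected complex neighbourhood $U$ of the
interval, such that $\Lambda$ has no zero for $|y|\le\rho$ and $\beta\in U$. Then $M_\pm$ are holomorphic families of
trace class operators on $U$, and $M_\pm^2=0$ at $\beta=0$. By the analytic Fredholm theorem, the
finitely many resolvents that we need exist outside a discrete subset of $U$, which does not contain $0$. Outside this
subset, $\cF[\Lambda]$, $D_\pm$ and $r_\Pi$ are holomorphic in $\beta$. Their Taylor series at $0$ are the formal
ones. The identities
\[
\Lambda=\cF[\Lambda],\qquad G\,D_+=D_-,\qquad r=r_\Pi
\]
therefore hold near $\beta=0$, and then everywhere outside the discrete subset. Since $D_+=1$ at $\beta=0$, it has only
countably many zeros. By Cauchy's theorem, the integrals do not depend on the admissible radius $\rho$. Uniqueness
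of $\Lambda$ follows from lemma \ref{lem:formal} and analytic continuation.
\finprf

\begin{rmk}
At zero chemical potential, $z=1$, every even orthogonal projector commutes with $z$. The theorem then
covers boundary matrices that cannot be diagonalized in the same basis. It shows that the angles between them
affect $Z_L$ only through exponentially small relative corrections.
\end{rmk}

\subsection{Examples}

\paragraph{The $gl(2)$ chain.}
The integral equation is Takahashi's, and the kernels are elementary:
\[
\Lambda(x)=e_1-e_2\oint_y\Big(\frac1{1+y-x}+\frac1{1+y+x}\Big)\frac{\fb_\beta(y)}{\Lambda(y)},
\]
\[
\cK_\pm(x,y)=e_2\,\frac{\fb_\beta(y)}{\Lambda(y)^2}\Big(\frac1{1+y-x}\pm\frac1{1+y+x}\Big).
\]
For $z=\mathrm{diag}(1,\varepsilon)$ we get, at first order in $\varepsilon$ and for all $\beta$,
\[
\frac{D_-}{D_+}=1+2\varepsilon\oint_y\frac{\fb_\beta(y)}{2y+1}+O(\varepsilon^2)
=1+\frac\varepsilon2\,(1-e^{4\beta})+O(\varepsilon^2).
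\]
This agrees with the direct sum over the one-magnon energies $2\cos(\pi j/L)-2$, $0\le j<L$.

\paragraph{The $gl(3)$ chain.}
Writing $q_j^\pm=q_j(\pm x-1)$, the equation reads
\[
\Lambda(x)=e_1+e_2\,(q_1^++q_1^-)+e_3\,(q_2^++q_1^+q_1^-+q_2^-).
\]
The $SU(3)$-invariant point is $(e_1,e_2,e_3)=(3,3,1)$.

\paragraph{All ranks, to second order.}
Rescale $z$ so that $e_1=1$. Expanding (\ref{eq:NLIE}) and (\ref{eq:D}) gives
\begin{align*}
\log\Lambda(0)&=2\beta e_2+\beta^2(3e_2+3e_3-6e_2^2)+O(\beta^3),\\
\log(D_-/D_+)&=-2\beta e_2-\beta^2(4e_2+6e_3-10e_2^2)+O(\beta^3).
\end{align*}
This can be checked directly. At $\beta=0$, a bond $P-1$ has mean $-2e_2$ and variance $4e_2-4e_2^2$, and two
adjacent bonds have covariance $e_2+3e_3-4e_2^2$. The chain has $L-1$ bonds and $L-2$ adjacent pairs, which
gives the same two expansions.

\section{Conclusion}

We have expressed the surface free energy of the fundamental $gl(m|n)$ open chains through the solution of
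one integral equation, at all temperatures and for all diagonal boundary matrices. The ratio of
determinants comes from a simple mechanism. The boundary state is annihilated by the odd part of the
Bethe algebra, and a count of degrees forces it to be the Jacobian of the odd equations.

Some questions are left open. The physical solution of the integral equation is singled out by
analyticity in $\beta$. We have not given a selection rule at fixed $\beta$, and we have not shown that
$D_+$ never vanishes. The low temperature asymptotics of (\ref{eq:main}), which should produce the
boundary degeneracies of conformal field theory, also remain to be extracted.

Finally, the chains of \cite{BR} include other representations and the quantum deformations. The fusion
argument of section \ref{sec:col} should extend to them. In the deformed case, one would need a replacement for
the companion form of the twist.

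\appendix

\section{A clustering estimate}

We need exponential clustering with constants that are uniform in the temperature. The argument below is a
finite volume form of Araki's transfer operator method \cite{Ara}.

\begin{lemma}\label{lem:cluster}
Let $\sH$ be a sum of Hermitian operators of norm at most $\kappa$, one on each bond of a chain of $L$ sites.
Let $A$ act on the first two sites and let $B=B^*$ act on the last two, with $\|A\|,\|B\|\le\kappa$. Put
$Z(A,B)=\Tr e^{-\sH-A-B}$. There are $C,c>0$, depending only on $\kappa$, such that
\[
|Z(A,B)\,Z(0,0)-Z(A,0)\,Z(0,B)|\le Ce^{-cL}\,Z(0,0)^2 .
\]
\end{lemma}
\prf We use Araki's locality estimate \cite{Ara} (see also \cite{BCP}). Let $X$ act on two adjacent sites, and let
$|s|\le1$. Then $e^{-s\sH}Xe^{s\sH}$ has norm at most $C\|X\|$. It changes by at most $C2^{-\ell}\|X\|$ when the terms
of $\sH$ at distance more than $\ell$ from $X$ are removed. By the Dyson series, for $\|X\|\le\kappa$ the operator
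$e^{-(\sH+X)}e^{\sH}$ and its inverse have norm at most $C$, and they change by at most $C2^{-\ell}$.

Let $\sH_J$ be the part of $\sH$ inside an interval $J$, and let $\sH_j=\sH_{[j,L]}$. Let $\omega_J$ be the partial trace
against the Gibbs state of $\sH_J$. For an operator $Q$ on $[j,L]$, let $Q^{(\ell)}$ be its normalized partial trace
over all sites but the first $\ell$, and put $\delta_\ell(Q)=\|Q-Q^{(\ell)}\|$. For $j<k$ define
\[
\cL_{jk}Q=\omega_{[j,k)}(F^*QF),\qquad F=e^{-\sH_j/2}\,e^{(\sH_{[j,k)}+\sH_k)/2}.
\]
This map is positive. Since $F$ is localized near the bond $(k-1,k)$,
\begin{equation}\label{eq:LY}
C^{-1}\le\cL_{jk}1\le C,\qquad
\delta_\ell(\cL_{jk}Q)\le C\big(2^{-\ell}\|Q\|+\delta_{\ell+k-j}(Q)\big).
\end{equation}
Up to a scalar, $\cL_{jk}Q$ equals $e^{\sH_k/2}\tr_{[j,k)}(e^{-\sH_j/2}Qe^{-\sH_j/2})e^{\sH_k/2}$. Hence $\cL_{1k}$ is
$\cL_{jk}\cL_{1j}$ times a number in $[e^{-\kappa},e^{\kappa}]$. Also, the Gibbs expectation of $Q$ is
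$\omega_{[k,L]}(\cL_{1k}Q)/\omega_{[k,L]}(\cL_{1k}1)$.

Let $Q$ be Hermitian, with $\|Q\|\le C$ and $\delta_\ell(Q)\le C2^{-\ell}$. Put $Q_j=\cL_{1j}Q$ and $U_j=\cL_{1j}1$, where
$\cL_{11}$ is the identity. Let $[a_j,a_j+\varepsilon_j]$ be the smallest interval such that
\[
X_j:=Q_j-a_jU_j\ge0,\qquad Y_j:=(a_j+\varepsilon_j)U_j-Q_j\ge0 .
\]
These intervals are nested. Put $s_j=\sup_\ell2^\ell\delta_\ell(X_j)$, and take $k=j+2R$. Since
$\|X_j\|\le C\varepsilon_j$ and $0\le a_k-a_j\le\varepsilon_j$, formula (\ref{eq:LY}) gives
\[
s_k\le C\,(\varepsilon_j+4^{-R}s_j).
\]

Next replace $X_j$ and $Y_j$ by the positive operators $X_j^{(R)}$ and $Y_j^{(R)}$. Replace $F$ by an operator $F'$ that
acts trivially on the first $R$ sites of $[j,L]$, with $\|F-F'\|\le C2^{-R}$. For large $R$ we have $F'^*F'\ge C^{-1}$, and $F'$
commutes with $X_j^{(R)}$. Therefore
\[
\cL_{jk}X_j\ge C^{-1}\omega_{[j,k)}(X_j^{(R)})-C2^{-R}(\varepsilon_j+s_j),
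\]
and the same holds for $Y_j$. The two expectations on the right are numbers. Their sum is at least $\varepsilon_j/C$,
because $X_j+Y_j=\varepsilon_jU_j$. So there is $\gamma>0$, independent of $R$, such that
\[
\varepsilon_k\le(1-\gamma)\,\varepsilon_j+C2^{-R}(\varepsilon_j+s_j).
\]
For large fixed $R$, the matrix of these two linear inequalities has spectral radius less than one. Thus
$\varepsilon_k\le Ce^{-ck}$.

Take $k=\lfloor L/2\rfloor$. Adding $B$ to $\sH$ changes $Q_k$ and $U_k$ by $O(2^{-L/2})$. So the expectations of $Q$ in the
Gibbs states of $\sH$ and of $\sH+B$ are both $a_k+O(e^{-cL})$. Apply this to the Hermitian and anti-Hermitian parts of
$e^{-(\sH+A)}e^{\sH}$. This operator differs from $e^{-(\sH+B+A)}e^{\sH+B}$ by $O(2^{-L})$. We obtain
\[
Z(A,B)/Z(0,B)=Z(A,0)/Z(0,0)+O(e^{-cL}).
\]
Since $Z(0,B)\le e^\kappa Z(0,0)$, the lemma follows.
\finprf

\section{A determinant identity}

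The following identity is of the kind known for pairs of matrices subject to a rank one condition \cite{Wil,KG}.

\begin{lemma}\label{lem:wilson}
In the setting of theorem \ref{theo:field}, the ratio (\ref{eq:caso}) equals $r_\Pi(1/\xi)$.
\end{lemma}
\prf Write $M=M_+$, $Y=\xi-x$ and $G_\zeta=(1-\zeta M)^{-1}$. Let $\ell$ be the functional $\oint$, and let
$\varpi=w\otimes\ell$, an operator of rank one. From the kernel of $M$,
\begin{equation}\label{eq:rank1}
MY-(Y-1)M=\varpi .
\end{equation}
For a finite set $S$ of numbers put
\[
Y_S=Y+\sum_{\zeta\in S}\zeta MG_\zeta,\qquad \tau_S(\xi)=\det(Y^{-1}Y_S).
\]
Then $r_\Pi(1/\xi)=\tau_{\{z_1,\dots,z_a\}}(\xi)$, and every $Y_S$ satisfies (\ref{eq:rank1}). All the inverses below
exist for small $v$ and large $|\xi|$.

By (\ref{eq:rank1}), $Y_\zeta=((1-\zeta M)Y+\zeta\varpi)G_\zeta$. With $w_\zeta=\zeta G_\zeta w$, this gives
\[
\tau_\zeta(\xi)=1+\ell(Y^{-1}w_\zeta)=p(\xi,\zeta).
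\]
Apply the same factorization twice and use partial fractions. We find that $Y_{\zeta\zeta'}$ is conjugate, by
$(1-\zeta M)(1-\zeta'M)$, to
\[
Y+\frac{\zeta\,w_\zeta\otimes\ell(1-\zeta'M)-\zeta'\,w_{\zeta'}\otimes\ell(1-\zeta M)}{\zeta-\zeta'} .
\]
Put $k_\zeta=1+\zeta\,\ell(MY^{-1}w_\zeta)$. The resulting $2\times2$ determinant gives
\[
(\zeta-\zeta')\,\tau_{\zeta\zeta'}=\zeta\,\tau_\zeta\,k_{\zeta'}-\zeta'\,\tau_{\zeta'}\,k_\zeta .
\]
From $MY^{-1}=(Y-1)^{-1}(M-\varpi Y^{-1})$ and $\zeta Mw_\zeta=w_\zeta-\zeta w$ we get
\[
k_\zeta=\tau_\zeta(\xi-1)-\zeta\,\tau_\zeta(\xi)\,\ell\big((Y-1)^{-1}w\big).
\]
The last term cancels in the previous formula. The computation used only (\ref{eq:rank1}), so we may replace $Y$ by
$Y_S$. We obtain
\[
(\zeta-\zeta')\,\tau_{S\zeta\zeta'}(\xi)\,\tau_S(\xi-1)
=\zeta\,\tau_{S\zeta}(\xi)\,\tau_{S\zeta'}(\xi-1)-\zeta'\,\tau_{S\zeta'}(\xi)\,\tau_{S\zeta}(\xi-1).
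\]
The ratios (\ref{eq:caso}) satisfy the same recursion, by the Desnanot--Jacobi identity for the first and last rows.
They agree with $\tau_S$ when $|S|\le1$, hence for all $S$.
\finprf

\end{document}
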